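\documentclass[12pt,a4paper]{article}
\usepackage[left=80pt,right=80pt,top=60pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\mR}{\mathcal R}
\newcommand{\mA}{\mathcal A}
\newcommand{\mB}{\mathcal B}
\newcommand{\mH}{\mathcal H}
\newcommand{\mL}{\mathcal L}
\newcommand{\mM}{\mathcal M}
\newcommand{\Cr}{C_\mR}
\newcommand{\Sr}{\mathcal S_\mR}
\newcommand{\Dhr}{\hat{\mathcal D}_\mR}
\newcommand{\QW}{Q^W_\hbar}
\newcommand{\Qq}{Q^q_\hbar}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\p}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\spn}{\operatorname{span}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
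\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Bounded Quantization of the Resolvent Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the presymplectic spaces $(X,\sigma)$ for which the whole commutative resolvent algebra $\Cr(X)$ can be quantized. There are uniformly bounded linear maps from $\Cr(X)$ to the resolvent algebra that reproduce each basic resolvent as $\hbar\to0$ if and only if $\sigma$ is continuous for some inner product on $X$. No positivity, covariance or rate of convergence is assumed. Whenever such maps exist, they can be chosen completely positive and injective with dense range, and so as to form a strict deformation quantization. The complex structure in van Nuland's theorem on Berezin quantization is thereby replaced by a strictly weaker condition that is both necessary and sufficient. For the phase space $E\oplus E'$ of a Banach space $E$, the condition says that $E$ is isomorphic to a Hilbert space.

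Weyl quantization, which is only densely defined, needs no condition on $(X,\sigma)$. We also compute the smallest possible error of a positive quantization to first order in $\hbar$, with a remainder that is independent of the dimension.
\end{abstract}

\section{Introduction}

Buchholz and Grundling \cite{BG} associate to every symplectic space $(X,\sigma)$ a C*-algebra generated by the resolvents $R(\lambda,x)=(i\lambda-\phi(x))^{-1}$ of the canonical fields. Its classical limit was identified by van Nuland \cite{vN} as the algebra $\Cr(X)$ generated by the resolvents $h^\lambda_x$ of the linear functions on phase space. Assuming that $X$ carries a complex structure compatible with $\sigma$, he constructs two strict deformation quantizations. The Weyl map is defined on a dense subalgebra of $\Cr(X)$. The Berezin map agrees with it asymptotically, and extends to a positive injection of the whole of $\Cr(X)$ into the resolvent algebra, with dense range.

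Neither algebra needs the complex structure for its definition, and in infinite dimensions such a structure need not exist \cite{Ro}. It is nevertheless a standing assumption in \cite{BG2}, and the later work on Toeplitz operators and the resolvent algebra \cite{BF,Fu} takes place over complex Hilbert spaces. For the Weyl algebra and for algebras of measures, densely defined quantizations of presymplectic spaces are studied in \cite{BHR,HR,HRS}. Positive quantizations are obtained by Gaussian smoothing, as in \cite{KNW,Br}, where again a compatible inner product is chosen. This leaves open which spaces admit a quantization of the entire classical C*-algebra, by smoothing or by any other method.

We give a complete answer. Let $\sigma$ be an alternating, possibly degenerate, bilinear form on a real vector space $X$. We call $\sigma$ \emph{Hilbertian} if there is a positive semidefinite quadratic form $q$ on $X$ with
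\begin{equation}\label{dom}
\sigma(x,y)^2\leq q(x)\,q(y)\qquad(x,y\in X).
\end{equation}
This is the familiar condition for the existence of a quasifree state, and it is strictly weaker than the existence of a compatible complex structure. If it holds, Berezin quantization retains all the properties listed above. Our main result, Theorem \ref{main}, contains the following converse, in which $R_\hbar(1,x)$ denotes the resolvent for the form $\hbar\sigma$.
\begin{quote}\itshape
Suppose that, for some positive sequence $\hbar_n\to0$, there are linear maps $Q_n$ on $\Cr(X)$ such that
\begin{equation}\label{bq}
\sup_n\norm{Q_n}<\infty,\qquad \lim_{n\to\infty}\norm{Q_n(h^1_x)-R_{\hbar_n}(1,x)}=0\quad(x\in X).
\end{equation}
Then $\sigma$ is Hilbertian.
\end{quote}
The maps may take values in any C*-algebras containing the resolvent algebras. They need not be positive, completely bounded or translation covariant, and $X$ carries no topology. Thus a space such as $\ell^p\oplus\ell^{p'}$, $p\neq2$, has a Weyl quantization, but no uniformly bounded quantization equivalent to it.

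The proof has two parts. First we make the maps covariant. Averaging over translations, as Werner does for joint measurements of position and momentum \cite{We}, is not directly possible, because \eqref{bq} is not uniform over the translates of a function. We get around this by giving up one degree of freedom $z$. When $\phi(z)$ is very large, replacing $x$ by $x+rz$ acts as a very large translation, and the convergence in \eqref{bq} is uniform for $r$ in a set of almost full outer measure. In the second part we average a covariant map along a suitably chosen finite sequence of vectors, until it is almost multiplicative on a large set. The little Grothendieck inequality then forces its norm to be large.

The size of a set $A\subseteq X$ is measured throughout by the norm $\gamma(A)$ of $(\sigma(x,y))_{x,y\in A}$ as a Schur multiplier. This number has a direct meaning: the least error with which a unital positive map can reproduce the resolvents of all $x\in A$ is $\frac12\hbar\gamma(A)$ to first order (Theorem \ref{accuracy}).

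Section \ref{sec:alg} sets up the algebras and discusses Hilbertian forms. Section \ref{sec:quant} treats Weyl and Berezin quantization, by methods that are mostly standard, and proves the error estimate. The two parts of the converse are carried out in Sections \ref{sec:cov} and \ref{sec:obs}, whose arguments are independent of Section \ref{sec:quant}.

\section{Classical and Quantum Resolvent Algebras}\label{sec:alg}

Let $(X,\sigma)$ be a presymplectic space, that is, a real vector space with an alternating bilinear form. The letter $V$ always denotes a finite dimensional subspace. On the algebraic dual $X^*$ we have the functions
$$p_x(\ell):=\ell(x),\qquad e_x:=e^{ip_x},\qquad h^\lambda_x:=1/(i\lambda-p_x)\qquad(x\in X,\ \lambda\in\R\setminus\{0\}).$$

\begin{defn}
The \textbf{commutative resolvent algebra} $\Cr(X)$ is the C*-algebra of bounded functions on $X^*$ generated by the $h^\lambda_x$.
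\end{defn}

If $X$ has an inner product, restriction to $X\subseteq X^*$ identifies this algebra with the one in \cite{vN}, since every functional on $V$ is given by a vector.

Let $\Delta$ be the Gelfand spectrum of $\Cr(X)$. Each $\chi\in\Delta$ is a limit of evaluations at points $\ell_\alpha\in X^*$, and for every $x$ the net $\ell_\alpha(x)$ converges in the one-point compactification of $\R$. The vectors for which the limit is finite form a subspace $X_\chi$, on which the limit is a linear functional $\ell_\chi$. For $g\in C_0(\R)$ we have
$$\chi(g\circ p_x)=\begin{cases}g(\ell_\chi(x)),&x\in X_\chi,\\ 0,&x\notin X_\chi.\end{cases}$$
In particular $\{\chi:x\in X_\chi\}$ is open, and $\chi\mapsto\ell_\chi(x)$ is continuous on it. Compare \cite[Section 5]{vN}.

\subsection{Weyl systems and the resolvent algebra}

As no Fock space is available, we describe the quantum algebra by measures, following Kastler \cite{Ka} and Georgescu and Iftimovici \cite{GI}. Let $\mM(V)$ be the space of finite complex Borel measures on $V$, with total variation norm $\norm{\cdot}_1$, and let $\mM(X):=\bigcup_V\mM(V)$. We write $\check\mu:=\int e_x\dd\mu(x)$. For $\hbar\in\R$, let $\mu\star_\hbar\nu$ be the image of the measure $e^{-i\hbar\sigma/2}(\mu\otimes\nu)$ under addition. With this product and the involution $\mu^*(S):=\overline{\mu(-S)}$, the space $\mM(X)$ is a *-algebra.

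An \emph{$\hbar$-Weyl system} on $V$ is a strongly continuous family of unitaries with
$$W(x)W(y)=e^{-\frac{i\hbar}2\sigma(x,y)}W(x+y)\qquad(x,y\in V).$$
It defines fields by $W(sx)=e^{is\phi(x)}$, and a *-representation $W(\mu):=\int W(x)\dd\mu(x)$. Inner products are linear in the second argument.

We say that a positive semidefinite symmetric bilinear form $q$ \emph{dominates} $\sigma$ on a subspace if \eqref{dom} holds there, with $q(x):=q(x,x)$. Equivalently, $q+i\sigma$ is a positive definite kernel on that subspace. On $V$ such a form always exists, and it gives a \emph{Gaussian system}: an $\hbar$-Weyl system with a unit vector $\Omega$ such that
\begin{equation}\label{gauss}
\p{W(x)\Omega}{W(y)\Omega}=e^{-\frac{|\hbar|}4(q(x)+q(y))}\exp\big(\tfrac12|\hbar|q(x,y)+\tfrac i2\hbar\sigma(x,y)\big).
\end{equation}
Indeed, this kernel is positive definite by the Schur product theorem, so the GNS construction applies. For $\mu\in\mM(V)$ we put
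$$\norm{\mu}_\hbar:=\sup\{\norm{W(\mu)}:W\text{ an $\hbar$-Weyl system on }V\}\leq\norm\mu_1.$$

\begin{lem}
The number $\norm\mu_\hbar$ does not depend on $V$, and defines a C*-norm on $\mM(X)$. Moreover, $\norm\mu_0=\norm{\check\mu}_\infty$.
\end{lem}
\begin{proof}
Weyl systems can be restricted to subspaces. Conversely, given $W$ on $V$ and $y\notin V$, the formula
$$(W'(x+ry)\psi)(s):=e^{i\hbar(s-r/2)\sigma(y,x)}W(x)\psi(s-r)$$
defines a Weyl system on $V\oplus\R y$, acting on vector valued $L^2$-functions. For $\mu\in\mM(V)$, the operator $W'(\mu)$ is multiplication by a norm continuous function whose value at $s=0$ is $W(\mu)$. So $\norm{W'(\mu)}\geq\norm{W(\mu)}$, which proves independence of $V$.

Multiplying a Gaussian system by a character $e^{i\ell}$, $\ell\in V^*$, we obtain the states
\begin{equation}\label{states}
\omega_\ell(\mu):=\int e^{i\ell(x)-\frac{|\hbar|}4q(x)}\dd\mu(x).
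\end{equation}
They separate $\mM(V)$, so the seminorm is a norm. The last claim is the spectral theorem for unitary representations of $V$.
\end{proof}

Let $\mA_\hbar(X)$ be the completion. We write $W_\hbar(\mu)$ for $\mu$ regarded as an element of $\mA_\hbar(X)$, and $W_\hbar(x):=W_\hbar(\delta_x)$. By the lemma, $\mA_\hbar(Y)\subseteq\mA_\hbar(X)$ for every subspace $Y$. Let $\mL(X)\subseteq\mM(X)$ be the span of all the spaces $L^1(V)$, where $L^1(\{0\})=\C\delta_0$. This is a *-subalgebra, because a linear surjection maps absolutely continuous measures to absolutely continuous measures.

\begin{defn}
The \textbf{resolvent algebra} $\mR_\hbar(X)$ is the closure of $\mL(X)$ in $\mA_\hbar(X)$.
\end{defn}

To justify the name, let $a\in L^1(\R)$ and $\check a(r):=\int a(s)e^{isr}\dd s$. The image of $a(s)\dd s$ under $s\mapsto sx$ acts as $\check a(\phi(x))$ in every Weyl system. We therefore get a *-homomorphism $g\mapsto g(\phi_\hbar(x))$ from $C_0(\R)$ to $\mR_\hbar(X)$, and in particular the elements $R_\hbar(\lambda,x):=(i\lambda-\phi_\hbar(x))^{-1}$. By the resolvent identity and the Stone--Weierstrass theorem, the functions $1/(i\lambda-\cdot)$ span a dense subspace of $C_0(\R)$. A product of absolutely continuous measures on the coordinate axes of $V$ has density $a_1(s_1)\cdots a_d(s_d)$ times a fixed unimodular function, and such densities are total in $L^1(V)$. Hence the resolvents generate $\mR_\hbar(X)$.

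It follows that $\mR_0(X)=\Cr(X)$. If $\sigma$ is nondegenerate and $\hbar\neq0$, then $\mR_\hbar(X)$ is the algebra $\mR(X,\hbar\sigma)$ of Buchholz and Grundling. This is because the latter is the inductive limit over the nondegenerate $V$ of the algebras $\mR(V,\hbar\sigma)$, on which regular representations are faithful \cite[Theorems 4.9 and 4.10]{BG}. For $\hbar>0$ it is isomorphic to $\mR(X,\sigma)$ by rescaling.

\begin{lem}\label{smooth}
\begin{enumerate}[(i)]
\item Let $W'$ be an $(\hbar-\hbar')$-Weyl system on $V$, let $\Omega$ be a unit vector, and put $\varphi(x):=\p\Omega{W'(x)\Omega}$. Then $\mu\mapsto\varphi\mu$ extends to a unital completely positive map $\mA_\hbar(V)\to\mA_{\hbar'}(V)$.
\item For every subspace $Y\subseteq X$, the map $\mu\mapsto1_Y\mu$ extends to a unital positive projection $P_Y\colon\mR_\hbar(X)\to\mR_\hbar(Y)$ of norm one.
\item For every $\mu\in\mM(X)$, the function $\hbar\mapsto\norm\mu_\hbar$ is continuous.
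\end{enumerate}
\end{lem}
\begin{proof}
(i) If $W$ is an $\hbar'$-Weyl system, then $W\otimes W'$ is an $\hbar$-Weyl system, and $W(\varphi\mu)$ is the compression of $(W\otimes W')(\mu)$ by the isometry $\psi\mapsto\psi\otimes\Omega$.

(ii) For $\mu\in L^1(V)$, the measure $1_Y\mu$ is $\mu$ if $V\subseteq Y$ and zero otherwise, so $\mL(X)$ is mapped onto $\mL(Y)$. Given $\mu\in\mM(V)$, choose a positive semidefinite form $q'$ on $V$ with kernel $V\cap Y$. Multiplication by the positive definite function $e^{-kq'}$ is contractive by (i), and $e^{-kq'}\mu\to1_Y\mu$ in total variation as $k\to\infty$. So $P_Y$ is a unital contraction, hence positive.

(iii) Applying (i) to a Gaussian system on $V$ gives
$$\big|\norm\mu_\hbar-\norm\mu_{\hbar'}\big|\leq\int\big(1-e^{-|\hbar-\hbar'|q/4}\big)\dd|\mu|,$$
and dominated convergence applies.
\end{proof}

The maps $P_Y$ are the projections studied in \cite{GI}.

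\subsection{Hilbertian forms}

\begin{defn}
The form $\sigma$ is \textbf{Hilbertian} if some $q$ dominates it on all of $X$. For $A\subseteq X$ we put
$$\gamma(A):=\inf\Big\{\sup_{x\in A}q(x):q\text{ dominates $\sigma$ on }\spn A\Big\}\in[0,\infty].$$
A form attaining a finite infimum is called \textbf{optimal} for $A$.
\end{defn}

The Schur multiplier norm $\norm k_S$ of a finite real matrix $k$ is the maximum of $\sum u_xC_{xy}u'_yk_{xy}$ over real unit vectors $u,u'$ and real contractions $C$. By a classical theorem \cite[Theorem 8.7]{Pa}, it is also the minimum of $\max_x\norm{\xi_x}\max_y\norm{\zeta_y}$ over all factorizations $k_{xy}=\p{\xi_x}{\zeta_y}$ in a Hilbert space, which may be taken real.

\begin{lem}\label{gamma}
\begin{enumerate}[(i)]
\item We have $\gamma(A)=\sup\{\gamma(F):F\subseteq A\text{ finite}\}$. If this number is finite, an optimal form exists.
\item For finite $F$ we have $\gamma(F)=\norm{(\sigma(x,y))_{x,y\in F}}_S$.
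\item If $X$ is the union of an increasing sequence of sets $A_n$ with $\gamma(A_n)<\infty$, then $\sigma$ is Hilbertian.
\end{enumerate}
\end{lem}
\begin{proof}
(i) A finite set $F$ has an optimal form $q_F$ by compactness. If the supremum is finite, then for $x,y\in\spn A$ the net $q_F(x,y)$ is eventually defined and bounded. Its limit along an ultrafilter refining the order filter dominates $\sigma$, and is bounded on $A$ by the supremum. The other inequality follows by restriction.

(ii) Domination means that $\sigma$ is given by a contraction for the semi-inner product $q$, so $\norm\sigma_S\leq\gamma(F)$. Conversely, write $\sigma(x,y)=\p{\xi_x}{\zeta_y}$ with $\norm{\xi_x}^2,\norm{\zeta_y}^2\leq\norm\sigma_S$. Extend $\xi$ and $\zeta$ linearly to $\R^F$, let $\iota\colon\R^F\to\spn F$ be the canonical map, and put $\tilde q(c):=\frac12(\norm{\xi_c}^2+\norm{\zeta_c}^2)$. By antisymmetry,
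$$|\sigma(\iota c,\iota c')|=\tfrac12|\p{\xi_c}{\zeta_{c'}}-\p{\xi_{c'}}{\zeta_c}|\leq\tilde q(c)^{1/2}\tilde q(c')^{1/2}.$$
The quotient form $q(x):=\inf\{\tilde q(c):\iota c=x\}$ therefore dominates $\sigma$, and it is at most $\norm\sigma_S$ on $F$.

(iii) Let $A_0:=\emptyset$, and put $w(x):=w_n:=2^{-n}/(1+\gamma(A_n))$ for $x\in A_n\setminus A_{n-1}$. Split a finite submatrix of $(w(x)w(y)\sigma(x,y))$ into the corresponding blocks. Block $(n,l)$ has Schur norm at most $w_nw_l\gamma(A_{\max(n,l)})\leq2^{-n-l}$. So the spanning set $\{w(x)x:x\in X\}$ has $\gamma\leq1$.
\end{proof}

The next lemma is the dual description of $\gamma$, and is the source of all our lower bounds.

\begin{lem}\label{dual}
Let $F\neq\emptyset$ be finite and let $q$ be optimal for $F$. There are vectors $(v_x)_{x\in F}$ in a finite dimensional complex Hilbert space whose Gram matrix has the form
$$G_{xy}:=\p{v_x}{v_y}=d_x\delta_{xy}+iB_{xy},$$
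where $d_x\geq0$, $\sum d_x=1$, and $B$ is real and antisymmetric. They can be chosen so that $q(x)=\gamma(F)$ whenever $v_x\neq0$, and
\begin{equation}\label{pairing}
\sum_{x,y}G_{xy}\big(q(x,y)+i\sigma(x,y)\big)=2\gamma(F).
\end{equation}
\end{lem}
\begin{proof}
Choose $u,u',C$ with $\sum u_xC_{xy}u'_y\sigma(x,y)=\gamma(F)$, and define
$$d_x:=\tfrac12\big(u_x^2+(u'_x)^2\big),\qquad B_{xy}:=\tfrac12(u_yC_{yx}u'_x-u_xC_{xy}u'_y).$$
Then $\sum B_{xy}\sigma(x,y)=-\gamma(F)$. For $c\in\C^F$ we have $|\p c{Bc}|\leq\norm{uc}\norm{u'c}\leq\sum d_x|c_x|^2$, so both $G$ and $\overline G$ are positive semidefinite. By the Schur product theorem,
$$0\leq\sum\overline{G_{xy}}\big(q(x,y)+i\sigma(x,y)\big)=\sum d_xq(x)-\gamma(F).$$
Since $q\leq\gamma(F)$ on $F$, equality $q(x)=\gamma(F)$ holds whenever $d_x>0$, and \eqref{pairing} follows.
\end{proof}

For elements $C_x$ of a C*-algebra we regard $Z=\sum v_x\otimes C_x$ as a column, so that $Z^*Z=\sum G_{xy}C_x^*C_y$. From $G\leq G+\overline G=2\operatorname{diag}(d_x)$ we get
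\begin{equation}\label{column}
\Big\|\sum_xv_x\otimes C_x\Big\|^2\leq2\sum_xd_x\norm{C_x}^2.
\end{equation}
The same holds when the $C_x$ are vectors in a Hilbert space. It also holds for the vectors $v_{x_1}\otimes\dots\otimes v_{x_k}$, with weights $d_{x_1}\cdots d_{x_k}$ and constant $2^k$.

In the following examples, $E\oplus E'$ carries the form $\sigma((e,e'),(f,f'))=f'(e)-e'(f)$ of a dual pair, and $c_{00}$ is the space of finitely supported real sequences.

\begin{ex}\label{noJ}
If $J$ is a compatible complex structure, then $q(x):=\sigma(x,Jx)$ dominates $\sigma$. The space $\ell^2\oplus c_{00}$ is nondegenerate and Hilbertian, but has no such $J$. Indeed, $\sigma(x,Jx)>0$ for $x\neq0$, while $\sigma$ vanishes on $\ell^2\oplus0$. So $J$ followed by the projection onto $c_{00}$ would be injective on $\ell^2\oplus0$, which has uncountable dimension.
\end{ex}

\begin{ex}\label{banach}
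Let $E$ be a real Banach space with dual $E'$. Then $E\oplus E'$ is Hilbertian if and only if $E$ is isomorphic to a Hilbert space. Sufficiency is clear. If $q$ dominates $\sigma$, it is definite on $E'$, and
$$N(e):=\sup\{|e'(e)|:q(e')\leq1\}\leq q(e)^{1/2}$$
is a Hilbertian norm on $E$ with $|e'(e)|\leq N(e)q(e')^{1/2}$. By the uniform boundedness principle, both the $q$-unit ball of $E'$ and the $N$-unit ball of $E$ are norm bounded. Thus $N$ is equivalent to the norm of $E$.
\end{ex}

\begin{ex}\label{seq}
The space $\R^\N\oplus c_{00}$ is not Hilbertian. If $\delta_k$ is the standard basis of $c_{00}$, domination would give $c_k^2\leq q(c)q(\delta_k)$ for all $c\in\R^\N$ and all $k$, which fails for $c_k=k(1+q(\delta_k))$.
\end{ex}

\section{Quantization}\label{sec:quant}

We use the notion of strict deformation quantization of \cite{La,vN}, with $\hbar$ ranging over $\R$.

\begin{defn}
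Let $\tilde A_0$ be a Poisson *-algebra that is dense in a C*-algebra $A_0$. A \textbf{strict deformation quantization} of $\tilde A_0$ is a family of injective linear *-preserving maps $Q_\hbar$ from $\tilde A_0$ onto dense *-subalgebras of C*-algebras $A_\hbar$, with $Q_0$ the inclusion, such that for all $f,g\in\tilde A_0$:
\begin{gather}
\hbar\mapsto\norm{Q_\hbar(f)}\text{ is continuous},\tag{I}\label{I}\\
\lim_{\hbar\to0}\norm{Q_\hbar(f)Q_\hbar(g)-Q_\hbar(fg)}=0,\tag{II}\label{II}\\
\lim_{\hbar\to0}\norm{\tfrac i\hbar[Q_\hbar(f),Q_\hbar(g)]-Q_\hbar(\{f,g\})}=0.\tag{III}\label{III}
\end{gather}
\end{defn}

Let $\Sr(X)$ be the span of the functions $\check\mu$, where $\mu$ has a Schwartz density on some $V$. Let $\Dhr(X)$ be the analogous span for smooth compactly supported densities. Both classes of densities are preserved by tensor products, by multiplication with polynomials and with $e^{-i\hbar\sigma/2}$, and by images under linear surjections. So both spaces are closed under every product $\star_\hbar$, and under the Poisson bracket
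$$\{\check\mu,\check\nu\}:=\iint\sigma(x,y)\,e_{x+y}\dd\mu(x)\dd\nu(y).$$
The underlying measures are dense in $\mL(X)$ for the total variation norm.

\subsection{Weyl quantization}

Weyl quantization is given by $\QW(\check\mu):=W_\hbar(\mu)$. The following statement is \cite{vN} in the presence of a complex structure; see \cite{Ri} for finite dimensions, and \cite{BHR,HRS} for closely related results on algebras of measures.

\begin{thm}\label{weyl}
For every presymplectic space, the maps $\QW\colon\Sr(X)\to\mR_\hbar(X)$ form a strict deformation quantization.
\end{thm}
\begin{proof}
The maps are *-preserving and injective, and their images are dense *-subalgebras by the preceding remarks. Condition \eqref{I} is Lemma \ref{smooth}(iii). For $f=\check\mu$ and $g=\check\nu$, the norms in \eqref{II} and \eqref{III} are at most the integrals against $|\mu|\otimes|\nu|$ of
$$\big|e^{-i\hbar\sigma/2}-1\big|\qquad\text{and}\qquad\big|\tfrac2\hbar\sin(\hbar\sigma/2)-\sigma\big|,$$
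respectively. These tend to zero by dominated convergence.
\end{proof}

\subsection{Berezin quantization}

If $q$ dominates $\sigma$ on $X$, we define
$$\Qq(\check\mu):=W_\hbar\big(e^{-\frac{|\hbar|}4q}\mu\big)\qquad(\mu\in\mL(X)).$$
When $q+i\sigma$ is a hermitian inner product for a complex structure, this is the Berezin quantization of \cite{vN}, up to conventions. Clearly
\begin{equation}\label{BW}
\norm{\Qq(\check\mu)-W_\hbar(\mu)}\leq\frac{|\hbar|}4\int q\dd|\mu|.
\end{equation}

\begin{thm}\label{berezin}
Let $q$ dominate $\sigma$ on $X$. Each $\Qq$ extends to an injective, unital, completely positive map $\Cr(X)\to\mR_\hbar(X)$ with dense range. The restrictions to $\Dhr(X)$ form a strict deformation quantization, and $\norm{\Qq(f)-\QW(f)}\to0$ as $\hbar\to0$ for all $f\in\Sr(X)$.
\end{thm}
\begin{proof}
By Lemma \ref{smooth}(i), applied to a Gaussian $(-\hbar)$-Weyl system, $\Qq$ is unital and completely positive on each $\Cr(V)$. It therefore extends to such a map on $\Cr(X)$. Multiplication by $e^{-|\hbar|q/4}$ is a bijection of $C_c^\infty(V)$, so $\Qq(\Dhr(X))=\QW(\Dhr(X))$ is a dense *-subalgebra.

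The last claim and \eqref{II} follow from \eqref{BW} and Theorem \ref{weyl}. Condition \eqref{I} follows from Lemma \ref{smooth}(iii), since $e^{-|\hbar|q/4}\mu$ depends continuously on $\hbar$ in total variation. For \eqref{III}, apply dominated convergence to
$$\Big|\tfrac2\hbar\sin\big(\tfrac\hbar2\sigma(x,y)\big)e^{-\frac{|\hbar|}4(q(x)+q(y))}-\sigma(x,y)e^{-\frac{|\hbar|}4q(x+y)}\Big|\leq2|\sigma(x,y)|.$$

Suppose that $\Qq(f)=0$. The projections $P_V$ commute with $\Qq$, and $P_Vf\to f$ as $V$ increases. So to prove $f=0$ we may assume $f\in\Cr(V)$, and regard $f$ as a bounded continuous function on $V^*$. Let $\nu$ be the Gaussian measure on $V^*$ with Fourier transform $e^{-|\hbar|q/2}$. The states \eqref{states} give $(\nu*f)(\ell)=\omega_\ell(\Qq(f))=0$, so $f$ annihilates $\nu*L^1(V^*)$. This space contains all functions whose Fourier transform lies in $C_c^\infty(V)$, and is thus dense in $L^1(V^*)$. Hence $f=0$.
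\end{proof}

\subsection{Optimal accuracy}

For $\hbar>0$ and nonempty $A\subseteq X$, let
$$\operatorname{err}_\hbar(A):=\inf_Q\,\sup_{x\in A}\norm{Q(h^1_x)-R_\hbar(1,x)},$$
where $Q$ runs over all unital positive maps $\Cr(X)\to\mR_\hbar(X)$. To first order, no such map does better than a suitable Berezin quantization.

\begin{thm}\label{accuracy}
If $\kappa:=\hbar\gamma(A)$ is finite, then
$$\frac\kappa2\big(1-\sqrt{8\kappa}\big)\leq\operatorname{err}_\hbar(A)\leq\frac\kappa2.$$
\end{thm}
\begin{proof}
For the upper bound take $Q=\Qq\circ P_{\spn A}$, with $q$ optimal for $A$. Since $h^1_x=-i\int_0^\infty e^{-s}e_{-sx}\dd s$, the estimate \eqref{BW} bounds the error by $\hbar q(x)/2$.

For the lower bound we may assume that $A$ is finite, by Lemma \ref{gamma}(i). Let $Q$ have error $\epsilon$. After composing with $P_{\spn A}$, we can let its values act in the Gaussian system of an optimal form $q$. With respect to $\Omega$, each $\phi(x)$, $x\in A$, is centred Gaussian with variance at most $\kappa/2$, and $\p{\phi(x)\Omega}{\phi(y)\Omega}=\frac\hbar2(q+i\sigma)(x,y)$. Define real functions $c,s$ by
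$$c(r)+is(r):=\frac{2i}{i-r}-1.$$
Then $c^2+s^2=1$, $|s(r)|\leq2|r|$ and $|s(r)+2r|\leq2|r|^3$. With $c_x:=c\circ p_x$ and $s_x:=s\circ p_x$, the operators $Q(c_x)$ and $Q(s_x)$ are within $2\epsilon$ of $c(\phi(x))$ and $s(\phi(x))$.

Take $v_x$ and $d_x$ from Lemma \ref{dual}. As $B$ is antisymmetric, $\norm{\sum v_xs_x}^2+\sum d_xc_x^2=1$ pointwise on $X^*$. The Kadison--Schwarz inequality gives
\begin{equation}\label{KS}
\Big\|\sum v_x\otimes Q(s_x)\Omega\Big\|^2+\sum d_x\norm{Q(c_x)\Omega}^2\leq1.
\end{equation}
The second term is at least $1-2\kappa-4\epsilon$. For the first term, put
$$\xi:=\sum v_x\otimes s(\phi(x))\Omega,\qquad\zeta:=-2\sum v_x\otimes\phi(x)\Omega.$$
We have $\norm\zeta^2=4\kappa$ by \eqref{pairing}. From \eqref{column} and the Gaussian moments we get $\norm\xi^2\leq4\kappa$ and $\norm{\xi-\zeta}^2\leq15\kappa^3$, whence $\norm\xi^2\geq4\kappa-16\kappa^2$. By \eqref{column} again, the first vector in \eqref{KS} is within $2\sqrt2\,\epsilon$ of $\xi$. Its squared norm is therefore at least $4\kappa-16\kappa^2-4\epsilon\sqrt{8\kappa}$. Now \eqref{KS} yields $2\kappa(1-8\kappa)\leq4\epsilon(1+\sqrt{8\kappa})$, which is the claim.
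\end{proof}

\section{Covariance}\label{sec:cov}

We turn to the converse of Theorem \ref{berezin}. Of its conclusions, we keep only the following.

\begin{defn}\label{defbq}
A \textbf{bounded quantization} of $(X,\sigma)$ consists of positive numbers $\hbar_n\to0$, C*-algebras $\mB_n\supseteq\mR_{\hbar_n}(X)$, and linear maps $Q_n\colon\Cr(X)\to\mB_n$ satisfying \eqref{bq}.
\end{defn}

We have $h^\lambda_x=\lambda^{-1}h^1_{x/\lambda}$, and the functions $1/(i\lambda-\cdot)$ are total in $C_0(\R)$. So \eqref{bq} implies that, for each $x\in X$,
\begin{equation}\label{conv}
\norm{Q_n(g\circ p_x)-g(\phi_{\hbar_n}(x))}\to0,
\end{equation}
uniformly for $g$ in compact subsets of $C_0(\R)$. The goal of this section is to replace $Q_n$ by maps that send each $e_x$ to a multiple of the corresponding Weyl operator. These maps will be accurate only on average over a scaling parameter $t$.

\begin{defn}
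Let $\Gamma$ be a finitely generated additive subgroup of $X$, and let $\hbar>0$. An \textbf{$(M,\hbar)$-multiplier} on $\Gamma$ is a family $\varphi=(\varphi_t)_{t\in[1,2]}$ of functions $\varphi_t\colon\Gamma\to\C$, measurable in $t$, such that for almost every $t$ the linear map
$$K^\varphi_t\colon\spn\{e_x:x\in\Gamma\}\to\mA_{t\hbar}(X),\qquad e_x\mapsto\varphi_t(x)W_{t\hbar}(x),$$
has norm at most $M$ with respect to the supremum norm. We write $\norm{\varphi(x)}_2$ for the norm of $t\mapsto\varphi_t(x)$ in $L^2[1,2]$.
\end{defn}

We first fix some functions of one and two variables. Choose $a_0\in C_c^\infty(\R)$ with $a_0\geq0$, and $a_0\geq3$ on $[1,2]$. Choose $\rho\in C_c^\infty(\R)$ supported in $(0,\infty)$, with $0\leq\rho\leq1=\rho(1)$. A product containing a vanishing factor $\rho$ is read as zero. Then $f_0(r,r'):=\rho(r')\check a_0(r/r')$ is a Schwartz function, say
$$f_0(r,r')=\iint b(s,s')e^{i(sr+s'r')}\dd s\dd s'.$$
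The substitution $s'=s\theta$ gives
\begin{equation}\label{ridge}
f_0(r,r')=\int g_\theta(r+\theta r')\dd\theta,\qquad g_\theta(r):=\int|s|\,b(s,s\theta)e^{isr}\dd s.
\end{equation}
The map $\theta\mapsto g_\theta\in C_0(\R)$ is continuous, and $c_*:=\int\norm{g_\theta}_\infty\dd\theta\leq\norm b_1$.

Superpositions of this kind were used in \cite{BvN} to show that the basic resolvents are total. The map $x\mapsto g\circ p_x$ is not norm continuous, so we have to check that \eqref{ridge} commutes with bounded functionals.

\begin{lem}\label{fubini}
Let $m$ be a finite complex Radon measure on $\Delta$. Let $u,u'\in X$ and $U:=\{\chi:u,u'\in X_\chi\}$. Then $\theta\mapsto\int_\Delta\chi(g_\theta\circ p_{u+\theta u'})\dd m(\chi)$ is measurable, and its integral over $\R$ equals $\int_Uf_0(\ell_\chi(u),\ell_\chi(u'))\dd m(\chi)$.
\end{lem}
\begin{proof}
The Borel sets $\{\chi\notin U:u+\theta u'\in X_\chi\}$ are disjoint for distinct $\theta$, since $X_\chi$ is a subspace. All but countably many are thus $|m|$-null. For these $\theta$, the function in question equals $\int_Ug_\theta(\ell_\chi(u)+\theta\ell_\chi(u'))\dd m(\chi)$. Now use Fubini's theorem and \eqref{ridge}.
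\end{proof}

\begin{prop}\label{cov}
Suppose that $(X,\sigma)$ has a bounded quantization with $\norm{Q_n}\leq M$. Let $X_0\subseteq X$ be a nondegenerate subspace, and suppose that $\sigma(z,X_0)=0$ for some nonzero $z\in X$. Then there are functions $\epsilon_n\colon X_0\to[0,\infty)$, tending to zero pointwise, with the following property. For every $n$ and every finitely generated subgroup $\Gamma\subseteq X_0$, there is a $(2M+1,\hbar_n)$-multiplier $\varphi$ on $\Gamma$ such that
$$\norm{\varphi(x)-1}_2\leq\epsilon_n(x)\qquad(x\in\Gamma).$$
\end{prop}

The point is that $\epsilon_n(x)$ does not depend on $\Gamma$.

\begin{proof}
\emph{The error functions.} Choose any inner product on $X_0$, with norm $|\cdot|$. Let $x\in X_0\setminus\{0\}$, and let $\nu_x$ be the centred normal distribution of variance $|x|^2$. For $n,j\in\N$, let $J_{n,j}(x)$ be the set of $r\in\R$ such that
$$\norm{Q_{n'}(g_\theta\circ p_{x+rz})-g_\theta(\phi_{\hbar_{n'}}(x+rz))}\leq j^{-2}\qquad\text{for all }n'\geq n,\ |\theta|\leq j.$$
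By \eqref{conv}, these sets increase to $\R$ as $n\to\infty$. They need not be measurable, so we choose Borel hulls $\tilde J_{n,j}(x)\supseteq J_{n,j}(x)$. This means that every measurable subset of $\tilde J_{n,j}(x)\setminus J_{n,j}(x)$ is Lebesgue null. By intersecting over $n'\geq n$, we may take the hulls increasing in $n$. Put
$$\eta_n(x):=\inf_j\Big\{\frac2j+(M+1)\int_{|\theta|>j}\norm{g_\theta}_\infty\dd\theta+(M+1)c_*\,\nu_x\big(\R\setminus\tilde J_{n,j}(x)\big)\Big\}.$$
Then $\eta_n(x)\to0$. We will prove the proposition with $\epsilon_n(x)^2:=(M+1)\eta_n(x)$ and $\epsilon_n(0):=0$.

\medskip
\emph{Construction of the multiplier.} Fix $n$ and $\Gamma$, and write $\hbar=\hbar_n$. Choose a nondegenerate $V$ with $\Gamma\subseteq V\subseteq X_0$, and an irreducible $\hbar$-Weyl system $W$ on $V$, acting on a separable Hilbert space $\mH$. Note that $z\notin X_0$. For $L\in\N$, the formula $x+rz\mapsto e^{irL}W(x)$ defines a Weyl system on $V\oplus\R z$, and hence a representation of $\mR_\hbar(V\oplus\R z)$. By Arveson's extension theorem \cite[Theorem 7.5]{Pa}, this representation extends to a contraction $\pi_L\colon\mB_n\to B(\mH)$.

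Put $\Lambda_L:=\pi_L\circ Q_n$. Its matrix coefficients are Radon measures on $\Delta$. Integrating against them extends $\Lambda_L$ to the bounded Borel functions on $\Delta$, still with norm at most $M$. For $x\in V$ define
$$k_{L,x}(\chi):=\rho\Big(\frac{\ell_\chi(z)}L\Big)\exp\Big(iL\frac{\ell_\chi(x)}{\ell_\chi(z)}\Big)\qquad\text{if }x,z\in X_\chi,$$
and $k_{L,x}(\chi):=0$ otherwise. For finite sums we have
\begin{equation}\label{kbound}
\Big\|\sum c_xk_{L,x}\Big\|_\infty\leq\Big\|\sum c_xe_x\Big\|_\infty.
\end{equation}
Indeed, up to a factor in $[0,1]$, the value of the first sum at $\chi$ is $\sum_{x\in X_\chi}c_xe_x(\ell)$ for some $\ell\in X^*$. Choose $\ell'\in X^*$ that vanishes on $X_\chi$ but on none of the finitely many other $x$. The last expression is then the mean over $s\in\R$ of $\sum_xc_xe_x(\ell+s\ell')$.

Let $w$ be a Gaussian random vector in $V$ such that $\ell_w:=\hbar\sigma(w,\cdot)$ is standard Gaussian on $V^*$. Thus $\ell_w(x)$ has distribution $\nu_x$, and $W(Lw)^*W(x)W(Lw)=e^{iL\ell_w(x)}W(x)$. Define, by a weak integral,
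$$N_L(x):=\E\big[W(Lw)^*W(x)^*\Lambda_L(k_{L,x})W(Lw)\big].$$
Then $\norm{N_L(x)}\leq M$, the map $s\mapsto N_L(sx)$ is weakly continuous for $s\neq0$, and
\begin{equation}\label{WN}
W(x)N_L(x)=\E\big[W(Lw)^*\Lambda_L\big(e^{-iL\ell_w(x)}k_{L,x}\big)W(Lw)\big].
\end{equation}
The supremum norm is invariant under translations and dilations of $X^*$, so \eqref{kbound} and \eqref{WN} give
\begin{equation}\label{Nbound}
\Big\|\sum c_xW(sx)N_L(sx)\Big\|\leq M\Big\|\sum c_xe_x\Big\|_\infty\qquad(s\neq0).
\end{equation}
Conjugating $N_L(x)$ by $W(w')$ amounts to replacing $w$ by $w+w'/L$. For fixed $w'\in V$, this changes the law of $w$ by $o(1)$ in total variation. Hence $\norm{[N_L(x),W(w')]}\to0$ as $L\to\infty$, uniformly in $x$.

Since $\Gamma$ is countable, we can pass to a subsequence of $L$'s along which, for every $x\in\Gamma$, the function $s\mapsto N_L(sx)$ converges weak* in $L^\infty(\R)\mathbin{\overline\otimes}B(\mH)$. The limit commutes with all $W(w')$. By irreducibility it is a scalar function $\beta_x\in L^\infty(\R)$. Passing to the limit in \eqref{Nbound}, first for coefficients with rational real and imaginary parts, we find that for almost every $s$
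$$\Big\|\sum_{x\in\Gamma}c_x\beta_x(s)W(sx)\Big\|\leq M\Big\|\sum_{x\in\Gamma}c_xe_x\Big\|_\infty$$
for all finite sums. By the Stone--von Neumann theorem, the system $x\mapsto W(sx)$ computes the norm of $\mA_{s^2\hbar}(V)$. So $\beta_x(\sqrt t)$ is an $(M,\hbar)$-multiplier. We set $\varphi_t(x):=\beta_x(\sqrt t)$ for $x\neq0$, and $\varphi_t(0):=1$. As $|c_0|\leq\norm{\sum c_xe_x}_\infty$, the change at $0$ increases the norm by at most $M+1$.

\medskip
\emph{Accuracy.} Let $x\in\Gamma\setminus\{0\}$ and $a\in L^1(\R)$. By \eqref{WN} and Fubini's theorem,
\begin{equation}\label{integrated}
\int a(s)W(sx)N_L(sx)\dd s=\E\big[W(Lw)^*\Lambda_L(\Phi_a)W(Lw)\big].
\end{equation}
Here, with $u:=x-\ell_w(x)z$ and $u':=z/L$,
$$\Phi_a(\chi):=\rho(\ell_\chi(u'))\,\check a\big(\ell_\chi(u)/\ell_\chi(u')\big)\qquad\text{if }u,u'\in X_\chi,$$
and $\Phi_a(\chi):=0$ otherwise. Along our subsequence, the left side of \eqref{integrated} converges weakly to $(a\beta_x)^\vee(\phi(x))$. The spectrum of $\phi(x)$ is $\R$, so
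\begin{equation}\label{first}
\norm{(a\beta_x)^\vee}_\infty\leq M\norm{\check a}_\infty\qquad(a\in L^1(\R)).
\end{equation}

Now take $a=a_0$, and fix $w$ and $L$ for the moment. Put $y_\theta:=u+\theta u'=x+r_\theta z$, where $r_\theta:=\theta/L-\ell_w(x)$. Lemma \ref{fubini} says that, weakly,
$$\Lambda_L(\Phi_{a_0})=\int\pi_L\big(Q_n(g_\theta\circ p_{y_\theta})\big)\dd\theta.$$
On the other hand, $\pi_L(g_\theta(\phi_\hbar(y_\theta)))=g_\theta(\phi(x)-L\ell_w(x)+\theta)$, so \eqref{ridge} gives
$$W(Lw)\,\check a_0(\phi(x))\,W(Lw)^*=f_0\big(\phi(x)-L\ell_w(x),1\big)=\int\pi_L\big(g_\theta(\phi_\hbar(y_\theta))\big)\dd\theta.$$
Consider a matrix coefficient, between unit vectors, of the difference of the two integrands. It is a measurable function of $\theta$, bounded by $(M+1)\norm{g_\theta}_\infty$. Its modulus is at most $j^{-2}$ whenever $|\theta|\leq j$ and $r_\theta\in J_{n,j}(x)$. By measurability, the same bound holds for almost every $\theta$ with $|\theta|\leq j$ and $r_\theta\in\tilde J_{n,j}(x)$. It follows that
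\begin{multline*}
\norm{W(Lw)^*\Lambda_L(\Phi_{a_0})W(Lw)-\check a_0(\phi(x))}\\
\leq\frac2j+(M+1)\int_{|\theta|>j}\norm{g_\theta}_\infty\dd\theta+(M+1)\int\norm{g_\theta}_\infty1_{\R\setminus\tilde J_{n,j}(x)}(r_\theta)\dd\theta.
\end{multline*}
For each $\theta$, the law of $r_\theta$ tends to $\nu_x$ in total variation as $L\to\infty$. Taking the expectation, then the limit in $L$, and then the infimum over $j$, we obtain
\begin{equation}\label{second}
\norm{(a_0(\beta_x-1))^\vee}_\infty\leq\eta_n(x).
\end{equation}

Evaluating \eqref{first} at the origin shows that $|\int a(\beta_x-1)|\leq(M+1)\norm{\check a}_\infty$. We apply this to $a=a_0\overline{(\beta_x-1)}$, for which $\norm{\check a}_\infty\leq\eta_n(x)$ by \eqref{second}. The result is
$$\norm{\varphi(x)-1}_2^2=\int_1^{\sqrt2}2s\,|\beta_x(s)-1|^2\dd s\leq\int a_0|\beta_x-1|^2\leq(M+1)\eta_n(x),$$
as required.
\end{proof}

\section{The Obstruction}\label{sec:obs}

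We will show that multipliers as in Proposition \ref{cov} exist only for Hilbertian forms. The Kadison--Schwarz inequality is no longer available. Its place is taken by the little Grothendieck inequality \cite[Section 5]{Pi}: if $K$ is a bounded linear map from a commutative C*-algebra to a Hilbert space, then
\begin{equation}\label{GT}
\sum_j\norm{K(f_j)}^2\leq2\norm K^2\Big\|\sum_j|f_j|^2\Big\|_\infty.
\end{equation}
(The best constant is $4/\pi$.) If $K$ takes values in a C*-algebra instead, the same bound holds for $\norm{\sum K(f_j)^*K(f_j)}$, as one sees by applying the operators to unit vectors.

\subsection{Shifts of multipliers}

For an $(M,\hbar)$-multiplier $\varphi$ on $\Gamma$ and $y\in\Gamma$, define
$$(T_y\varphi)_t(x):=e^{\frac{it\hbar}2\sigma(x,y)}\varphi_t(x+y),\qquad\tn\varphi:=\sup_{x\in\Gamma}\norm{\varphi(x)}_2.$$
Each $T_y$ is an isometry for $\tn\cdot$, with inverse $T_{-y}$. When $t$ is fixed we abbreviate $W_{t\hbar}$ to $W$. The Weyl relations give $K_t^{T_y\varphi}(f)=K_t^\varphi(fe_y)W(y)^*$, so $T_y\varphi$ is again an $(M,\hbar)$-multiplier. Iterating,
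\begin{equation}\label{shift}
(T_{y_1}\cdots T_{y_k}\varphi)_t(x)\,W(x)=K^\varphi_t(e_{x+y_1+\dots+y_k})\big(W(y_1)\cdots W(y_k)\big)^*.
\end{equation}

The first lemma says that a multiplier cannot be almost invariant under a large set of shifts. Its constant does not depend on the cardinality of that set.

\begin{lem}\label{rigid}
For every $M$ there is an $\epsilon\in(0,1)$ with the following property. Let $\varphi$ be an $(M,\hbar)$-multiplier on $\Gamma$ with $\norm{\varphi(0)-1}_2\leq\epsilon$, and let $F\subseteq\Gamma$ be finite with $\hbar\gamma(F)>1$. Then $\tn{T_y\varphi-\varphi}>\epsilon$ for some $y\in F$.
\end{lem}
\begin{proof}
Suppose that $\tn{T_y\varphi-\varphi}\leq\epsilon$ for all $y\in F$, and hence for all $y\in F\cup-F$. By \eqref{shift} at $x=0$, for all $k$ and all $y_1,\dots,y_k\in F\cup-F$,
\begin{equation}\label{mult}
\int_1^2\norm{K^\varphi_t(e_{y_1+\dots+y_k})-W_{t\hbar}(y_1)\cdots W_{t\hbar}(y_k)}^2\dd t\leq(k+1)^2\epsilon^2.
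\end{equation}
Taking $k=2$ and exchanging the factors gives $\int_1^2|e^{it\hbar\sigma(x,y)}-1|^2\dd t\leq36\epsilon^2$ for $x,y\in F$. The function $\theta\mapsto\int_1^2|e^{it\theta}-1|^2\dd t$ is continuous, vanishes only at $0$, and tends to $2$ at infinity. So, for small $\epsilon$,
$$\hbar|\sigma(x,y)|\leq\delta\qquad(x,y\in F),$$
where $\delta$ depends only on $\epsilon$ and tends to zero with it. We may assume $\delta\leq\frac14$. A matrix with a single nonzero row or column has Schur norm equal to its largest entry in modulus. By Lemma \ref{gamma}(ii), deleting a point of $F$ therefore lowers $\hbar\gamma(F)$ by at most $2\delta$. After shrinking $F$, we have $\frac12\leq\hbar\gamma(F)\leq1$.

Take $q,v_x,d_x,G$ from Lemma \ref{dual}. For an index $\alpha=(x,\pm)\in F\times\{+,-\}$, put $y_\alpha:=\pm x$ and $d_\alpha:=d_x/2$, and let
$$v_{(x,+)}:=2^{-1/2}(v_x\oplus0),\qquad v_{(x,-)}:=2^{-1/2}(0\oplus v_x).$$
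The estimate \eqref{column} holds for these vectors and weights as well. The vector valued function $f:=\sum v_\alpha e_{y_\alpha}$ satisfies
\begin{equation}\label{classical}
\norm{f(\ell)}^2=\sum_{x,y}G_{xy}\cos\ell(y-x)=1\qquad(\ell\in X^*),
\end{equation}
because $B$ is antisymmetric.

Fix $t\in[1,2]$, and consider the quantum counterpart $Z:=\sum v_\alpha\otimes W(y_\alpha)$ of $f$. Put $H:=Z^*Z$, so that $\norm H\leq2$, and let $\kappa:=t\hbar\gamma(F)\in[\frac12,2]$. Evaluating $H$ in the Gaussian state \eqref{gauss} gives
\begin{equation}\label{gain}
\norm H\geq e^{-\kappa/2}\sum_{x,y}G_{xy}\exp\Big(\frac{t\hbar}2\big(q(x,y)+i\sigma(x,y)\big)\Big)\geq e^{-\kappa/2}(1+\kappa)\geq1.1.
\end{equation}
For the middle inequality, expand the exponential. The terms of order zero and one contribute $1$ and $\kappa$, by \eqref{pairing}, and all other terms are nonnegative by the Schur product theorem.

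We amplify the gap between \eqref{classical} and \eqref{gain} by taking tensor powers. Let
\begin{align*}
Z_k&:=\sum v_{\alpha_1}\otimes\dots\otimes v_{\alpha_k}\otimes W(y_{\alpha_1})\cdots W(y_{\alpha_k}),\\
Y_k&:=\sum v_{\alpha_1}\otimes\dots\otimes v_{\alpha_k}\otimes K^\varphi_t(e_{y_{\alpha_1}+\dots+y_{\alpha_k}}).
\end{align*}
The column $Y_k$ arises by applying $K_t^\varphi$ to the entries of $f^{\otimes k}$. By \eqref{GT} and \eqref{classical}, $\norm{Y_k}\leq\sqrt2M$ for almost every $t$. By \eqref{column} and \eqref{mult}, the integral of $\norm{Y_k-Z_k}^2$ over $t$ is at most $2^k(k+1)^2\epsilon^2$. For some $t$ we thus have
\begin{equation}\label{upper}
\norm{Z_k}\leq\sqrt2M+2^{k/2}(k+1)\epsilon.
\end{equation}

For a lower bound, note that $Z_k^*Z_k=\Theta^k(1)$, where $\Theta(C):=Z^*(1\otimes C)Z$ has norm at most $2$. Conjugation by $W(y_\alpha)$ moves each $W(y_{\alpha'})$ by at most $2\delta$. It therefore moves $Z$ by at most $2\sqrt2\,\delta$, and $H$ by at most $8\delta$. So $\norm{[H^r,W(y_\alpha)]}\leq r2^{r+2}\delta$, and
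$$\norm{\Theta(H^r)-H^{r+1}}=\Big\|Z^*\sum_\alpha v_\alpha\otimes[H^r,W(y_\alpha)]\Big\|\leq r2^{r+3}\delta.$$
Telescoping gives $\norm{\Theta^k(1)-H^k}\leq k^22^{k+1}\delta$. Together with \eqref{gain} and \eqref{upper}, this shows that
$$1.1^k-k^22^{k+1}\delta\leq\big(\sqrt2M+2^{k/2}(k+1)\epsilon\big)^2.$$
Fix $k$ with $1.1^k>2M^2$. The inequality is then false for all sufficiently small $\epsilon$.
\end{proof}

The second lemma goes in the opposite direction. Repeated averaging along almost commuting shifts must produce almost invariance at most steps. For $x_1,\dots,x_m\in X$ and $S\subseteq\{1,\dots,m\}$ we write $x_S:=\sum_{i\in S}x_i$.

\begin{lem}\label{energy}
Let $\varphi$ be an $(M,\hbar)$-multiplier on $\Gamma$, and let $x_1,\dots,x_m\in\Gamma$ satisfy $\kappa:=\hbar\gamma(\{x_1,\dots,x_m\})\leq1/(4m^3)$. Put $\varphi^0:=\varphi$ and $\varphi^j:=\frac12(1+T_{x_j})\varphi^{j-1}$. Then every $\varphi^j$ is an $(M,\hbar)$-multiplier, and
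\begin{gather}
\norm{\varphi^j(0)-1}_2\leq\max_S\norm{\varphi(x_S)-1}_2+m^2\kappa,\label{normalized}\\
\sum_{j=1}^m\tn{T_{x_j}\varphi^{j-1}-\varphi^{j-1}}^2\leq16M^2.\label{sum}
\end{gather}
\end{lem}
\begin{proof}
The first claim follows by convexity. Fix $t$, and let $T_S$ and $W_S$ be the products of the $T_{x_i}$ and of the $W(x_i)$ over $i\in S$, with decreasing indices. Then $\varphi^j$ is the mean of $T_S\varphi$ over $S\subseteq\{1,\dots,j\}$. Since $\hbar|\sigma(x_i,x_l)|\leq\kappa$, the operator $W_S$ equals $W(x_S)$ up to a phase of angle at most $m^2\kappa$. Now \eqref{shift} at $x=0$ gives \eqref{normalized}.

Let $\psi^j:=\frac12(1-T_{x_j})\varphi^{j-1}$, choose arbitrary $b_1,\dots,b_m\in\Gamma$, and put
$$f_j:=e_{b_j}\,\frac{1-e_{x_j}}2\prod_{i<j}\frac{1+e_{x_i}}2.$$
We have $|f_j|^2=\sin^2(p_{x_j}/2)\prod_{i<j}\cos^2(p_{x_i}/2)$, so $\sum|f_j|^2\leq1$. Expanding and using \eqref{shift},
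$$K_t^\varphi(f_j)=2^{-j}\sum_S\pm K_t^\varphi(e_{b_j+x_S}),\qquad\psi^j_t(b_j)W(b_j)=2^{-j}\sum_S\pm K_t^\varphi(e_{b_j+x_S})W_S^*,$$
where $S\subseteq\{1,\dots,j\}$, and the sign is negative when $j\in S$.

Take the Gaussian state of an optimal form for $\{x_1,\dots,x_m\}$, extend it to a state of $\mA_{t\hbar}(X)$, and let $\Omega$ be the GNS vector. Then $\norm{W(x_i)^*\Omega-\Omega}^2\leq t\kappa/2\leq\kappa$, and so $\norm{W_S^*\Omega-\Omega}\leq m\sqrt\kappa$. For almost every $t$ this gives
$$|\psi^j_t(b_j)|\leq\norm{K^\varphi_t(f_j)\Omega}+Mm\sqrt\kappa.$$
By \eqref{GT},
$$\Big(\sum_j|\psi_t^j(b_j)|^2\Big)^{1/2}\leq\sqrt2M+Mm^{3/2}\sqrt\kappa\leq2M.$$
Square, integrate over $t$, and take the supremum over $b_1,\dots,b_m$ to obtain \eqref{sum}.
\end{proof}

\subsection{The main theorem}

The two lemmas are brought into conflict by choosing $x_1,\dots,x_m$ one at a time. As our estimates are only pointwise in $x$, the value of $\hbar$ has to be fixed with all possible choices in mind.

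\begin{prop}\label{tree}
Let $X_0$ be a presymplectic space, let $0<\hbar_n\to0$, and let $\epsilon_n\colon X_0\to[0,\infty)$ tend to zero pointwise. Suppose that for every $n$ and every finitely generated subgroup $\Gamma\subseteq X_0$ there is an $(M,\hbar_n)$-multiplier $\varphi$ on $\Gamma$ with $\norm{\varphi(x)-1}_2\leq\epsilon_n(x)$ for all $x\in\Gamma$. Then $\sigma$ is Hilbertian on $X_0$.
\end{prop}
\begin{proof}
Suppose not. Take $\epsilon$ from Lemma \ref{rigid}, and an integer $m>16M^2/\epsilon^2$. Call $(x_1,\dots,x_m)\in X_0^m$ \emph{$n$-admissible} if, for all $n'\geq n$,
$$\max_S\epsilon_{n'}(x_S)\leq\frac\epsilon2\qquad\text{and}\qquad\hbar_{n'}\gamma(\{x_1,\dots,x_m\})\leq\frac\epsilon{4m^3}.$$
By downward recursion on the length, call a shorter tuple $\mathbf x$ $n$-admissible if the set
$$A_n(\mathbf x):=\{y\in X_0:(\mathbf x,y)\text{ is $n$-admissible}\}$$
has $\gamma(A_n(\mathbf x))=\infty$. An $n$-admissible tuple is also $(n+1)$-admissible.

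We claim that every tuple is $n$-admissible for large $n$. This is clear for length $m$. If it holds for length $j+1$, and $\mathbf x$ has length $j$, then the sets $A_n(\mathbf x)$ increase to $X_0$. By Lemma \ref{gamma}(iii), one of them has $\gamma=\infty$. This proves the claim, and we fix an $n$ for which the empty tuple is $n$-admissible.

Starting from the empty tuple, we build a finite tree of $n$-admissible tuples. For each node $\mathbf x$ of length less than $m$, Lemma \ref{gamma}(i) provides a finite set $F(\mathbf x)\subseteq A_n(\mathbf x)$ with $\hbar_n\gamma(F(\mathbf x))>1$. The children of $\mathbf x$ are the tuples $(\mathbf x,y)$ with $y\in F(\mathbf x)$. Let $\Gamma$ be generated by all vectors occurring in the tree, and let $\varphi$ be a multiplier on $\Gamma$ as in the hypothesis.

We now select a branch. Suppose that the node $\mathbf x=(x_1,\dots,x_j)$ has been reached, with $0\leq j<m$, and define $\varphi^j$ as in Lemma \ref{energy}. The node extends within the tree to an $n$-admissible $m$-tuple, so \eqref{normalized} gives $\norm{\varphi^j(0)-1}_2\leq\epsilon$. By Lemma \ref{rigid}, there is an $x_{j+1}\in F(\mathbf x)$ with $\tn{T_{x_{j+1}}\varphi^j-\varphi^j}>\epsilon$. After $m$ steps we have an $n$-admissible $m$-tuple for which the left side of \eqref{sum} exceeds $m\epsilon^2>16M^2$, a contradiction.
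\end{proof}

\begin{thm}\label{main}
For any presymplectic space $(X,\sigma)$, the following are equivalent.
\begin{enumerate}[(a)]
\item The form $\sigma$ is Hilbertian.
\item There are injective, unital, completely positive maps $Q_\hbar\colon\Cr(X)\to\mR_\hbar(X)$, $\hbar\in\R$, with dense range, which restrict to a strict deformation quantization of $\Dhr(X)$ and satisfy $\lim_{\hbar\to0}\norm{Q_\hbar(f)-\QW(f)}=0$ for all $f\in\Sr(X)$.
\item There is a bounded quantization of $(X,\sigma)$, in the sense of Definition \ref{defbq}.
\end{enumerate}
\end{thm}
\begin{proof}
Theorem \ref{berezin} shows that (a) implies (b). Assume (b). For a Schwartz function $g$ we have $\QW(g\circ p_x)=g(\phi_\hbar(x))$, so $\norm{Q_\hbar(g\circ p_x)-g(\phi_\hbar(x))}\to0$. As the $Q_\hbar$ are contractions, this extends to all $g\in C_0(\R)$, and (c) follows.

Assume (c), and that $\sigma\neq0$. Let $Y$ be a linear complement of the radical $X^\sigma$ of $\sigma$, and choose $z,z'\in Y$ with $\sigma(z,z')=1$. The subspace
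$$X_0:=\{x\in Y:\sigma(x,z)=\sigma(x,z')=0\}$$
is nondegenerate, and $X=X^\sigma\oplus\spn\{z,z'\}\oplus X_0$ is a $\sigma$-orthogonal decomposition. By Propositions \ref{cov} and \ref{tree}, $\sigma$ is Hilbertian on $X_0$. It is trivially so on the other two summands, and the direct sum of dominating forms dominates $\sigma$ on $X$.
\end{proof}

\begin{cor}
For a real Banach space $E$, the phase space $E\oplus E'$ has a bounded quantization if and only if $E$ is isomorphic to a Hilbert space.
\end{cor}
\begin{proof}
Combine Theorem \ref{main} with Example \ref{banach}.
\end{proof}

The theorem can also be read as a statement about the continuous field defined by Weyl quantization. Consider the sections $\hbar\mapsto W_\hbar(\mu_\hbar)$ over $[0,1]$, where $\mu_\hbar\in\mL(X)$ is continuous in total variation. Let $\mathcal C$ be their closure in the supremum norm. This is a C*-algebra, and its elements have continuous norm functions by Lemma \ref{smooth}(iii).

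\begin{cor}
Evaluation at zero, $\mathcal C\to\Cr(X)$, has a bounded linear right inverse if and only if $\sigma$ is Hilbertian. In that case it has a unital completely positive right inverse.
\end{cor}
\begin{proof}
If $q$ dominates $\sigma$, then $f\mapsto(\Qq(f))_\hbar$ is a unital completely positive right inverse. Conversely, let $f\mapsto(Q_\hbar(f))_\hbar$ be a bounded linear one. The section $\hbar\mapsto Q_\hbar(h^1_x)-R_\hbar(1,x)$ lies in $\mathcal C$ and vanishes at zero, so \eqref{bq} holds along $\hbar_n=1/n$.
\end{proof}

There is no conflict with the Choi--Effros lifting theorem, since $\Cr(X)$ is not separable when $\dim X\geq2$; see \cite{Go} for other commutative algebras without the lifting property. We finish by showing that the uniform bound in \eqref{bq} is automatic under the usual axioms, but cannot be left out.

\begin{remark}
Suppose that the maps $Q_n$ satisfy the second condition in \eqref{bq}. If they are positive, then $\norm{Q_n}=\norm{Q_n(1)}\to1$, because $1=ih^1_0$. If they are continuous and $\norm{Q_n(f)}\to\norm f_\infty$ for all $f\in\Cr(X)$, they are uniformly bounded by the Banach--Steinhaus theorem. In either case $\sigma$ must be Hilbertian.

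Now let $X=\R^\N\oplus c_{00}$, which is not Hilbertian by Example \ref{seq}. On $Y_k:=\R^\N\oplus\R^k$ the form has finite rank, so it is dominated by some $q_k$. For positive integers $N(\hbar)$ tending to infinity as $\hbar\to0$, put
$$Q_\hbar:=Q_\hbar^{q_1}P_{Y_1}+\sum_{k=2}^{N(\hbar)}Q^{q_k}_\hbar(P_{Y_k}-P_{Y_{k-1}}).$$
If $k$ is the first index with $x\in Y_k$, then $Q_\hbar(h^1_x)=Q_\hbar^{q_k}(h^1_x)$ for small $\hbar$. So these maps reproduce every resolvent in the limit, while $\norm{Q_\hbar}\leq2N(\hbar)$. Theorem \ref{main} therefore becomes false if the norms are allowed to grow, however slowly.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BF} W. Bauer and R. Fulsche, Resolvent algebra in Fock--Bargmann representation. arXiv:2208.06591.

\bibitem{BHR} E. Binz, R. Honegger and A. Rieckers, Field-theoretic Weyl quantization as a strict and continuous deformation quantization. \emph{Ann. Henri Poincar\'e} \textbf{5} (2004), 327--346.

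\bibitem{Br} T. L. Browning, B. H. Feintzeig, R. Gates-Redburg, J. Librande and R. Soiffer, Classical limits of unbounded quantities by strict quantization. arXiv:2010.07264.

\bibitem{BG} D. Buchholz and H. Grundling, The resolvent algebra: a new approach to canonical quantum systems. \emph{J. Funct. Anal.} \textbf{254} (2008), 2725--2779.

\bibitem{BG2} D. Buchholz and H. Grundling, Quantum systems and resolvent algebras. arXiv:1306.0860.

\bibitem{BvN} D. Buchholz and T. D. H. van Nuland, The basic resolvents of position and momentum operators form a total set in the resolvent algebra. arXiv:2309.04263.

\bibitem{Fu} R. Fulsche, The correspondence of algebras and ideals in quantum harmonic analysis. arXiv:2612.13976.

\bibitem{GI} V. Georgescu and A. Iftimovici, On the structure of the C*-algebra generated by the field operators and spectral analysis of the operators affiliated to it. arXiv:1902.10026.

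\bibitem{Go} M. Gould, Uncountable abelian group C*-algebras fail the lifting property. arXiv:2607.20407.

\bibitem{HR} R. Honegger and A. Rieckers, Some continuous field quantizations, equivalent to the C*-Weyl quantization. \emph{Publ. Res. Inst. Math. Sci.} \textbf{41} (2005), 113--138.

\bibitem{HRS} R. Honegger, A. Rieckers and L. Schlafer, Field-theoretic Weyl deformation quantization of enlarged Poisson algebras. \emph{SIGMA} \textbf{4} (2008), 047.

\bibitem{KNW} D. Kaschek, N. Neumaier and S. Waldmann, Complete positivity of Rieffel's deformation quantization by actions of $\R^d$. arXiv:0809.2206.

\bibitem{Ka} D. Kastler, The C*-algebras of a free Boson field. \emph{Commun. Math. Phys.} \textbf{1} (1965), 14--48.

\bibitem{La} N. P. Landsman, \emph{Mathematical Topics Between Classical and Quantum Mechanics}. Springer, 1998.

\bibitem{vN} T. D. H. van Nuland, Quantization and the resolvent algebra. \emph{J. Funct. Anal.} \textbf{277} (2019), 2815--2838. The version arXiv:1903.04819v2 incorporates the corrigendum.

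\bibitem{Pa} V. Paulsen, \emph{Completely Bounded Maps and Operator Algebras}. Cambridge University Press, 2002.

\bibitem{Pi} G. Pisier, Grothendieck's theorem, past and present. \emph{Bull. Amer. Math. Soc.} \textbf{49} (2012), 237--323.

\bibitem{Ri} M. A. Rieffel, Deformation quantization for actions of $\R^d$. \emph{Mem. Amer. Math. Soc.} \textbf{106} (1993), no. 506.

\bibitem{Ro} P. L. Robinson, Symplectic pathology. \emph{Quart. J. Math. Oxford} \textbf{44} (1993), 101--107.

\bibitem{We} R. F. Werner, The uncertainty relation for joint measurement of position and momentum. arXiv:quant-ph/0405184.

\end{thebibliography}

\end{document}
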